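# The automorphism groups of countable linear orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the automorphism groups of all countable linear orders up to abstract isomorphism. They are explicit wreath products $\Gamma(T)$ indexed by certain countable labelled forests $T$. Every such forest occurs, and the abstract group determines it. We also determine exactly which of these groups have the small index property, and show that they are exactly those with automatic continuity.

## 1. Introduction

McPhee, Mitchell and Quick [MMQ] showed that the maximal subgroups of $\operatorname{End}(\mathbb Q,\le)$ are, up to isomorphism, the groups $\operatorname{Aut}(L)$ with $L$ a countable linear order. They proved that the countable groups among these are the groups $\mathbb Z^n$. Of a characterisation of all of them they wrote that "it is unlikely that one exists". We give one, together with a complete isomorphism invariant.

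### Previous results

Chang and Ehrenfeucht [CE] characterised the abelian automorphism groups of linear orders. Holland and McCleary [HM, Mc] analysed ordered permutation groups by their primitive components and obtained embeddings into generalised wreath products. The groups of $\aleph_0$-categorical orders were described in [DGMR]. Campero-Arena and Truss [CaT] classified the countable 1-transitive coloured orders by coding trees. A wreath product characterisation in the parallel setting of ultrametric spaces appears in [CMM]. Reconstruction theorems from the abstract group were known under transitivity assumptions [MR, GW].

A Polish group has the *small index property* if every subgroup of index less than $2^{\aleph_0}$ is open. It has *automatic continuity* if every homomorphism from it to a separable topological group is continuous. For $\operatorname{Aut}(\mathbb Q)$, these properties are theorems of Truss [Tr] and of Rosendal and Solecki [RS], respectively. Chicot and Truss [ChT] proved the small index property for the countable saturated discrete order, disproved it for 1-transitive orders containing a convex copy of $\mathbb Z^2$, and obtained coloured analogues.

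The two theorems below make no transitivity, categoricity or well-foundedness assumption.

### Codes and their groups

A *forest* is a poset in which each set $P_t=\{u:u>t\}$ is linearly ordered. Let $T$ be a countable forest whose vertices are labelled $\mathbb Z$, $\mathbb Q$ or $\bullet$, with all $\bullet$-vertices minimal.

A *path* is an upward closed, linearly ordered subset $P$ containing no $\bullet$-vertex. Write $t<P$ if $P\subseteq P_t$. A path is *flexible* if it is nonempty and either has no least element or has least element labelled $\mathbb Q$.

A **code** is such a forest together with, for each path $P$, an equivalence relation $\sim_P$ on $\{t:t<P\}$, subject to the following conditions.

- **(C1)** Comparable vertices below $P$ are equivalent.
- **(C2)** If $P$ is not flexible, all vertices below $P$ are equivalent.
- **(C3)** No $\mathbb Q$-vertex is minimal.
- **(C4)** If $t$ is a $\bullet$-vertex, then $P_t$ is flexible and $\{t\}$ is a $\sim_{P_t}$-class.

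By (C1), all the relations $\sim_P$ are determined by the single binary relation $s\sim_{P_s\cap P_t}t$. So a code is a countable relational structure.

Let $\operatorname{Fin}(P)$ be the group of finitely supported functions $P\to\mathbb Q$ that are integer-valued at $\mathbb Z$-vertices. Lemma 3.1 provides functions $b_t:P_t\to\mathbb R$, integer-valued at $\mathbb Z$-vertices, such that
$$(b_s-b_t)|_P\in\operatorname{Fin}(P)\iff s\sim_Pt\qquad(s,t<P).\tag{1}$$
Put
$$\Omega_T=\{(t,\alpha):t\in T,\ \alpha\in b_t+\operatorname{Fin}(P_t)\}.$$
For a $\mathbb Z$-vertex $t$ let $X_t=\mathbb Z$. For a $\mathbb Q$-vertex let $X_t=\bigcup_{s<t}(b_s(t)+\mathbb Q)$, ordered as in $\mathbb R$ and coloured by the cosets of $\mathbb Q$.

The wreath product $\Gamma(T)$ consists of all families $g_{(t,\beta)}\in\operatorname{Aut}(X_t)$, indexed by the $(t,\beta)\in\Omega_T$ with $t$ not labelled $\bullet$, for which
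$$(s,\alpha)\mapsto(s,\alpha'),\qquad \alpha'(t)=g_{(t,\alpha|P_t)}(\alpha(t)),$$
is a permutation of $\Omega_T$. Its multiplication and topology are those of the automorphism group described in §3.

For example, an antichain of $k$ vertices labelled $\mathbb Z$ gives $\mathbb Z^k$. A $\mathbb Q$-vertex above one $\bullet$ gives $\operatorname{Aut}(\mathbb Q)$. Two comparable $\mathbb Z$-vertices give $\mathbb Z^{\mathbb Z}\rtimes\mathbb Z$.

### Results

**Theorem A.**

1. Every countable linear order $L$ has a code $T(L)$ such that $\operatorname{Aut}(L)\cong\Gamma(T(L))$ as topological groups.
2. Every code is isomorphic to $T(L)$ for some countable linear order $L$.
3. $\Gamma(T)\cong\Gamma(T')$ as abstract groups if and only if $T\cong T'$.

Thus the isomorphism types of maximal subgroups of $\operatorname{End}(\mathbb Q,\le)$ correspond bijectively to those of codes. Two groups $\operatorname{Aut}(L)$ are abstractly isomorphic exactly when they are topologically isomorphic. Every countable linear order becomes a code when all vertices are labelled $\mathbb Z$ and all relations $\sim_P$ are universal, so there are exactly $2^{\aleph_0}$ such groups.

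Let $z(L)$ be the number of maximal vertices of $T(L)$ labelled $\mathbb Z$.

**Theorem B.** For a countable linear order $L$, the following are equivalent.

1. $\operatorname{Aut}(L)$ has automatic continuity.
2. $\operatorname{Aut}(L)$ has the small index property.
3. No open subgroup of $\operatorname{Aut}(L)$ has a continuous homomorphism onto $\mathbb Z^{\mathbb N}$.
4. $z(J)$ is finite for every interval $J=(x,y)$ with $x,y\in L\cup\{\pm\infty\}$.

Both theorems also hold for coloured orders.

Section 2 is a self-contained countable version of the classical theory of primitive components. Section 4 uses double centralisers in the tradition of [Ru, GW], and J. S. Wilson's idea of basal subgroups. Section 5 builds on methods of [KR, RS].

## 2. Nodes

A *chain* means a countable linear order with a colouring, possibly trivial. Isomorphisms preserve colours. Throughout, $L$ is a chain and $G=\operatorname{Aut}(L)$ acts on the left and carries the topology of pointwise convergence. We use freely that continuous surjective homomorphisms of Polish groups are open, and that closed subgroups of countable index are open.

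Write $G_{(F)}$ for the pointwise stabiliser of $F$, and put $G[S]=G_{(L\setminus S)}$. If $S$ is convex then $G[S]=\operatorname{Aut}(S)$. Automorphisms of any family of disjoint convex sets can be patched together. If $g$ preserves a convex set $S$, let $g_S\in G[S]$ be the element agreeing with $g$ on $S$. An *orbital* of $g$ is the convex hull of an infinite $\langle g\rangle$-orbit.

If $S$ is convex and $hS\cap S=\varnothing$, then
$$\text{every }f\in\textstyle\prod_{n\in\mathbb Z}G[h^nS]\text{ equals }khk^{-1}h^{-1}\text{ for some }k\text{ in this product.}\tag{2}$$
Indeed, the equations $k_n=f_n\,hk_{n-1}h^{-1}$ can be solved recursively in both directions.

A *shuffle* is a nonempty dense chain $X$ without endpoints in which each colour that occurs is dense. We identify its Dedekind completion with $\mathbb R$. By the Cantor–Skolem back-and-forth theorem, shuffles with the same colours are isomorphic. In particular, $X$ is isomorphic to $X\cap I$ for every nonempty open interval $I\subseteq\mathbb R$.

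It follows that $X$ is homogeneous and is an orbital of one of its automorphisms. Also, every $\theta\in\operatorname{Aut}(X)$ is conjugate to $\theta^2$: match fundamental domains on each orbital. Hence $\operatorname{Aut}(X)$ is perfect.

A *block* is a nonempty convex set $B\subseteq L$ such that each $gB$ equals $B$ or is disjoint from it. For distinct $x,y$ in one $G$-orbit, let $N(x,y)$ be the intersection of all blocks containing both. These blocks are the **nodes** of $L$.

**Proposition 2.1.** Every node $N$ has a monotone surjection $\pi_N:N\to X_N$, where $X_N$ is $\mathbb Z$ or a shuffle. Its *fibres* $N_p=\pi_N^{-1}(p)$ are blocks, and $G[N]$ permutes them, giving an exact sequence
$$1\to K_N=\prod_{p\in X_N}G[N_p]\to G[N]\to\operatorname{Aut}(X_N)\to1.$$
We call $N$ a *$\mathbb Z$-node* or a *$\mathbb Q$-node* accordingly. Moreover:

- **(a)** If $u,v\in N$ are distinct and in one orbit, then $N(u,v)=N$ exactly when they lie in different fibres.
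- **(b)** A block meeting $N$ contains $N$ or is contained in it. A node properly contained in $N$ lies in one fibre.
- **(c)** The derived subgroup of $G[N]$ is $K_N$ for a $\mathbb Z$-node and $G[N]$ for a $\mathbb Q$-node. In particular, the label of $N$ is well defined.

*Proof.* Let $N=N(x,y)$, $H=G[N]$ and $O=Hx$. Then $y\in O$. The convex hull of a block for the action of $H$ on $O$ is a block of $L$. So the hull of $O$ is $N$, and no proper block of $O$ contains both $x$ and $y$.

The blocks of $O$ through $x$ are nested. Otherwise there are two of them, $\Delta$ and $\Delta'$, and points $u<x<v$ with $u\in\Delta\setminus\Delta'$ and $v\in\Delta'\setminus\Delta$. Take $h\in H$ with $hx=v$. Then $h\Delta'=\Delta'$ and $h\Delta>\Delta$, so $x<hu<v$. Hence $hu\in\Delta'$, and so $u\in\Delta'$, a contradiction.

There is therefore a largest block of $O$ containing $x$ but not $y$. Its translates form an infinite order $\Theta$ on which $H$ acts transitively, with no blocks except points and $\Theta$.

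Suppose $\Theta$ has two adjacent points. Its finite-distance classes are blocks, so $\Theta=\{\Delta_n:n\in\mathbb Z\}$, with $H$ acting by translations. Let $\pi_N(w)$ be the largest $n$ such that $\Delta_n$ has a point $\le w$.

Otherwise identify $\Theta$ with $\mathbb Q$, so that $H$ acts on $\mathbb R$. Every orbit is dense, since a complementary interval of an orbit closure would give a nontrivial block of $\Theta$. Put
$$\pi_N(w)=\sup\{\Delta\in\Theta:\Delta\text{ has a point}\le w\}.$$
This map is monotone and equivariant. Its image, coloured by $H$-orbits, is a shuffle.

In both cases, fibres over points of one $H$-orbit are isomorphic. Thus every automorphism of $X_N$ lifts to $N$, with arbitrarily chosen isomorphisms between corresponding fibres. This gives the exact sequence.

(a) If $u,v$ lie in one fibre, that fibre contains $N(u,v)$. Suppose they lie in different fibres. In the $\mathbb Z$ case, an element taking $u$ to $v$ preserves $N(u,v)$ and translates the fibres nontrivially, so $N(u,v)=N$. In the shuffle case, suppose a block $B\subseteq N$ meets $N_p$ and $N_q$, with $p<q$. The elements fixing $N_p$ pointwise preserve $B$ and move $q$ arbitrarily far right. The same argument applies on the left, so $B=N$.

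(b) If a block $B$ meets $N$ and is not contained in it, then $H$ fixes a point of $B$ and so preserves $B$. All $H$-orbits in $N$ are unbounded in both directions, so $N\subseteq B$. A node $M\subsetneq N$ is the hull of a $G[M]$-orbit, so it lies in a fibre by (a).

(c) Apply (2) with an element moving every fibre, and patch over its orbits of fibres. This shows that $K_N$ consists of commutators. The quotient is $\mathbb Z$ or is perfect. ∎

The fibres of a $\mathbb Q$-node are its maximal proper sub-blocks. The fibres of a $\mathbb Z$-node involve a choice, which we make once in each $G$-orbit of nodes and transport by $G$.

Say that $g$ **turns** $N$ if $gN=N$ and $g$ acts nontrivially on $X_N$. If $gx\ne x$, then $g$ turns $N=N(x,gx)$. The orbital through $x$ is $N$ itself if $N$ is a $\mathbb Z$-node. Otherwise it is $\pi_N^{-1}(I)$ for an open interval $I$. In that case it is isomorphic to $N$ and so has perfect automorphism group.

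Thus the $\mathbb Z$-nodes are exactly the orbitals whose automorphism groups are not perfect. Consequently,
$$\text{the }\mathbb Z\text{-nodes of a convex subchain }J\text{ are the }\mathbb Z\text{-nodes of }L\text{ contained in }J.\tag{3}$$

The union of all nodes containing a given node is a *component*. Components are disjoint, convex and $G$-invariant, and all points outside them are fixed. So $G=\prod_BG[B]$, the product over all components.

A component is a node or a union $B$ of nodes $N_0\subsetneq N_1\subsetneq\cdots$. For any such union, each $g\in G[B]$ preserves $N_i$ for all large $i$. Hence $\bigcup_iG[N_i]$ is dense in $G[B]$, and it consists of commutators by (2).

A *$\mathbb Z$-component* is a component that is a $\mathbb Z$-node. Their number is $z(L)$, as the definition of $T(L)$ below makes clear. We obtain
$$G/\overline{[G,G]}\cong\mathbb Z^{z(L)}.\tag{4}$$

## 3. From orders to codes and back

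**Lemma 3.1.** Every code has functions $b_t$ satisfying (1).

*Proof.* Define them one at a time, starting with a zero function. Given a new vertex $t$, let $D$ be the largest of the nested paths $P_s\cap P_t$, for previously treated $s$. We put $b_t=0$ outside $D$.

If a previous $s<D$ satisfies $s\sim_Dt$, put $b_t=b_s$ on $D$.

Otherwise $D$ is flexible. Pick a previous $s<D$ and put $b_t=b_s+e$ on $D$, with $e$ as follows. If $D$ has a least element, $e$ is a real-valued function supported there. If not, $e$ is an integer multiple of the indicator function of a strictly decreasing coinitial sequence. In either case we can choose $e$ so that $b_t|_D$ avoids the finitely many cosets of $\operatorname{Fin}(D)$ already used.

On every path $P\subsetneq D$, we have $(b_t-b_s)|_P\in\operatorname{Fin}(P)$, and $t\sim_Ps$ by (C1). So (1) is maintained. ∎

### Unfoldings

Consider a countable forest $\mathcal T$ with a surjective *type* map $a\mapsto[a]$ to a code $T$, taking each set $\{b:b\ge a\}$ isomorphically onto $\{t:t\ge[a]\}$. Suppose each vertex $v$ whose type is not labelled $\bullet$ has a chain $X_v$. Suppose also that each $a<v$ has a *position* in $X_v$, with comparable vertices having the same position.

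Two vertices *split at $v$* if they lie below $v$ at different positions. There is at most one such $v$. They *agree on* a path $P$ if, for each $t\in P$, they lie below the same vertex of type $t$ at the same position.

We call $\mathcal T$ an **unfolding** of $T$ if the following hold.

- **(U1)** If $t=[v]$ is labelled $\mathbb Z$, then $X_v\cong\mathbb Z$. If it is labelled $\mathbb Q$, then $X_v$ is a shuffle coloured by the classes of $\sim_{P_t\cup\{t\}}$. For $s<t$, the vertices of type $s$ below $v$ occupy exactly the positions whose colour is the class of $s$ (all positions in the $\mathbb Z$ case).
- **(U2)** For $[a],s<P$, some vertex of type $s$ agrees with $a$ on $P$ if and only if $[a]\sim_Ps$.
- **(U3)** Any two distinct vertices of the same type split.

An isomorphism of unfoldings is a type-preserving forest isomorphism $\gamma$, together with isomorphisms $\gamma_v:X_v\to X_{\gamma v}$ respecting positions.

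Let $\mathcal T^+$ be the forest obtained by inserting a *slot* $(v,p)$, for each $p\in X_v$, between $v$ and the vertices at position $p$. Then $\operatorname{Aut}(\mathcal T)$ is a closed permutation group on the countable set $\mathcal T^+$.

Order $\Omega_T$ by putting $(s,\alpha)\le(t,\beta)$ when $s\le t$ and $\alpha$ extends $\beta$. For $s<t$, the position is $\alpha(t)\in X_t$. By (1), this is an unfolding, and its automorphism group is $\Gamma(T)$.

**Lemma 3.2.** Any two unfoldings of $T$ are isomorphic, by a map taking any prescribed vertex to any prescribed vertex of the same type.

*Proof.* By (U3), two vertices with types below $P$ either agree on $P$ or split at a vertex with type in $P$. Also, $a\le b$ exactly when $[a]\le[b]$ and $a,b$ do not split.

The *record* of a pair states whether it splits and, if so, the type of the splitting vertex and the relative position there. Relative position means the difference in the $\mathbb Z$ case and the order in the $\mathbb Q$ case. We run a back-and-forth with nonempty finite maps $a_j\mapsto a_j'$ preserving types and records.

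Let $a$ be a new vertex, of type $s$. Let $D_j$ be the largest path on which $a$ agrees with $a_j$. Choose $i$ with $D=D_i$ largest and, subject to this, so that $a$ and $a_i$ split if possible.

Suppose they split at $v$. Then $D=P_{[v]}$, and no $a_j$ lies below $v$ at the position of $a$. Let $v'>a_i'$ have type $[v]$. By (U1) and homogeneity of $X_{v'}$, choose $a'<v'$ of type $s$ whose position relative to each $a_j'<v'$ is that of $a$ relative to $a_j$.

If they do not split, use (U2) to choose $a'$ of type $s$ agreeing with $a_i'$ on $D$.

If $D_j\subsetneq D$, the pair $(a,a_j)$ has the same record as $(a_i,a_j)$, and likewise on the other side. If $D_j=D$, there are two possibilities. Either we are in the first case and $a_j<v$, which was handled above. Or $P_s\cap P_{[a_j]}=D$, and there is no splitting on either side. So the extension preserves records.

The resulting bijection is a forest isomorphism. By (U1) it induces the required isomorphisms $\gamma_v$ at nonminimal vertices. At minimal $\mathbb Z$-vertices, choose $\gamma_v$ arbitrarily. ∎

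In particular, $\Gamma(T)$ does not depend on the choice of the $b_t$.

### The code of a chain

For a point $x$ lying in some node, let $c(x)$ be the intersection of all fibres containing $x$. This is a block. Call it a *tip* if it contains no node and $x$ lies either in no smallest node or in a smallest node that is a $\mathbb Q$-node. By Proposition 2.1(b), any node meeting a tip contains it. Hence distinct tips are disjoint.

Let $\mathcal T(L)$ be the countable forest of nodes and tips, ordered by inclusion, with positions given by fibres. Define
$$T(L)=\mathcal T(L)/G,$$
with tips labelled $\bullet$. Since the members of $\mathcal T(L)$ are blocks, $T(L)$ is a forest, and the quotient map is an isomorphism on each set of ancestors. Put $s\sim_Pt$ if some representatives of $s$ and $t$ agree on $P$.

Agreement on $P$ is a $G$-invariant equivalence relation, so $\sim_P$ is an equivalence relation satisfying (C1) and (U2). The other axioms hold for the following reasons.

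- (C2): the fibres of a $\mathbb Z$-node form one orbit under its stabiliser.
- (C3) and (U1): each fibre of a $\mathbb Q$-node contains a node or is a tip, and the colours of $X_N$ are the orbits of fibres.
- (C4): any member agreeing with a tip $a$ on $P_{[a]}$ is contained in $a$, so equals $a$.
- (U3): if $ga\ne a$ and $x\in a$, then $a$ and $ga$ split at $N(x,gx)$.

Thus $T(L)$ is a code and $\mathcal T(L)$ is an unfolding of it. The code does not depend on the choice of fibres at $\mathbb Z$-nodes. The next result and Lemma 3.2 prove Theorem A(1).

**Proposition 3.3.** The natural map $G\to\operatorname{Aut}(\mathcal T(L))$ is a topological isomorphism.

*Proof.* The map is continuous. It is injective because every nonidentity element turns a node. It remains to prove surjectivity. Let $\gamma\in\operatorname{Aut}(\mathcal T(L))$. It preserves each $G$-orbit on $\mathcal T(L)^+$.

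We claim that for any $a,b\in\mathcal T(L)^+$, some element of $G$ agrees with $\gamma$ on both. We may assume $\gamma a=a$ and $\gamma b\ne b$. By (U3), there is a node $N$ fixed by $\gamma$ with a slot $(N,p)\ge b$ moved by $\gamma$. Lift $\gamma_N$ to $G[N]$ as follows. On $N_p$ use the restriction of an element taking $b$ to $\gamma b$, and on each fixed fibre use the identity. This lift fixes $a$, proving the claim.

If $x$ lies in a node, the stabiliser of $c(x)$ fixes $x$. Indeed, an element $h$ moving $x$ moves the fibre of $N(x,hx)$ containing $x$. The block $c(x)$ is a fibre or contains a member of $\mathcal T(L)$. So there is $a_x\in\mathcal T(L)^+$ whose stabiliser fixes $x$.

Define $gx=hx$ for any $h\in G$ agreeing with $\gamma$ at $a_x$. Put $gx=x$ when $x$ is in no node. By the claim, $g$ preserves strict order and colours, and maps each node, tip and fibre into its $\gamma$-image.

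To see that $g$ is onto, let $y$ lie in a node. Choose $h\in G$ agreeing with $\gamma$ at $\gamma^{-1}a_y$. The point $x=h^{-1}y$ does not depend on this choice. By the claim we may take $h$ to agree with $\gamma$ at $a_x$ too, and then $gx=y$. Thus $g\in G$ induces $\gamma$. ∎

**Proposition 3.4.** Every code $T$ is the code of a coloured chain $L_T$. Every coloured chain has the same automorphism group, up to isomorphism, as an uncoloured one.

*Proof.* Let $T^+$ be the forest of $\Gamma(T)$-orbits on $\Omega_T^+$, and write $[a]$ for the orbit of $a$. By Lemma 3.2, this extends the type map. Say that $a,b\in\Omega_T^+$ split at $v$ if they lie at or below different slots of $v$. By (U3),
$$[b]\le[a]\text{ and }a,b\text{ do not split}\implies b\le a.\tag{5}$$

Linearly order the symbols $t^-,t^+$, for $t\in T^+$, so that $t^-<t^+$ and the intervals $[t^-,t^+]$ are nested as in $T^+$ and disjoint for incomparable elements. This is possible for finite forests, hence in general by compactness.

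Let $L_T$ have points $a^-,a^+$ for $a\in\Omega_T^+$, with $a^\pm$ coloured $[a]^\pm$. If $a,b$ split, compare their points by position at the splitting vertex. Otherwise compare them by colour. By (5), distinct points compared in this second way have distinct colours.

We check that there are no 3-cycles. This is clear if no two of the underlying elements $a,b,c$ split. Otherwise let $v$ be the highest splitting vertex, say for $a,c$. If $b<v$, the three positions at $v$ are not all equal, which excludes a cycle. If $b\not<v$, then $b$ splits from none of $a,c,v$. By (5), the colour of its point lies outside the interval $([v]^-,[v]^+)$, which contains the other two colours. Again there is no cycle.

By (5), the interval $I_a=[a^-,a^+]$ consists exactly of the points $b^\pm$ with $b\le a$. In particular, $a^+$ is the first point of colour $[a]^+$ after $a^-$. So automorphisms of $L_T$ permute the intervals $I_a$, preserving types, inclusions and the order of slots. Hence $\operatorname{Aut}(L_T)=\Gamma(T)$.

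For a vertex $v$ not of type $\bullet$, put $N_v=\bigcup_pI_{(v,p)}$. This is a block. Its automorphisms induce all of $\operatorname{Aut}(X_v)$, as we see by changing only coordinate $[v]$ below $v$. Two distinct points of one orbit lie in different intervals $I_{(v,p)}$ for some $v$. The proof of Proposition 2.1(a) shows that they generate the node $N_v$. So the nodes are exactly the $N_v$, with the correct labels and with fibres $I_{(v,p)}$.

Every tip contains $I_a$ for some vertex $a$, necessarily of type $\bullet$. Conversely, if $a$ has type $\bullet$, then no other vertex agrees with it on $P_{[a]}$, by (C4), (U2) and (U3). So $c(a^-)$ is a tip, and it determines $a$. Hence $\mathcal T(L_T)\cong\Omega_T$ equivariantly, and (U2) gives $T(L_T)\cong T$.

To remove colours, we adapt the rigid orders of [MMQ]. Choose distinct positive integers $m(i,q)$ for all colours $i$ and all $q\in\mathbb Q$. In the lexicographic product $L\times\mathbb Q$, replace $(x,q)$ by a finite order of size $m(\operatorname{colour}(x),q)$.

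These finite orders are the maximal finite convex subsets of the result. An automorphism therefore sends the one at $(x,q)$ to one at $(x',q)$, where $x'$ has the colour of $x$. Moreover $x'$ is independent of $q$. For if $q<r$ had images at $(x',q)$ and $(x'',r)$ with $x'<x''$, the piece at $(x',r)$ would lie strictly between them. But no piece of that size lies strictly between $(x,q)$ and $(x,r)$. So the automorphisms are exactly those induced from $L$. ∎

## 4. The abstract group determines the code

**Theorem 4.1.** If $\operatorname{Aut}(L)\cong\operatorname{Aut}(L^*)$ as abstract groups, then $T(L)\cong T(L^*)$.

Together with §3, this proves the rest of Theorem A. We use two known results.

- **Specker's theorem [Sp].** For countable $\Lambda$, the group $\operatorname{Hom}(\mathbb Z^\Lambda,\mathbb Z)$ is free abelian on the coordinate projections.
- **Rubin's theorem [Ru; BEM].** Suppose a group acts faithfully by homeomorphisms on two locally compact Hausdorff spaces without isolated points. Suppose that in each action, for every open $U$ and $p\in U$, the orbit of $p$ under the elements supported in $U$ is dense in a neighbourhood of $p$. Then the spaces are equivariantly homeomorphic.

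Rubin's hypotheses hold for the action on $\mathbb R$ of the automorphism group of a shuffle.

Call a node *cyclic* if it is a $\mathbb Z$-node with $K_N=1$. Let $\Lambda$ be the set of cyclic nodes and put
$$A=\prod_{\ell\in\Lambda}G[\ell]\cong\mathbb Z^\Lambda.$$
This normal subgroup consists of the elements that turn only cyclic nodes.

If $h$ turns a noncyclic node $N$, there is a convex $S\subseteq N$ with $G[S]\ne1$ and $hS\cap S=\varnothing$. For a $\mathbb Z$-node take any fibre, and for a $\mathbb Q$-node take the preimage of a suitable small interval. For any such $S$ and $1\ne f\in G[S]$, (2) gives $k\in G[N]$ with
$$khk^{-1}=fh.\tag{6}$$
This element does not commute with $h$, because the support of $f$ is not $h$-invariant. In particular, **$A$ is the largest abelian normal subgroup of $G$.**

Write $C(H)$ for the centraliser of $H$ in $G$. Call a subgroup $H$ **admissible** if:

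- **(A1)** $H=C(C(H))$;
- **(A2)** every conjugate of $H$ equals $H$ or centralises $H$;
- **(A3)** $H$ is nonabelian and is not a direct product of two nonabelian groups.

This notion depends only on the abstract group.

**Lemma 4.2.** Suppose $H$ satisfies (A1) and (A2), and $h\in H$ turns a noncyclic node $N$. Then $K_N\le H$, $h_N\in H$, and $C(H)$ preserves $N$. If $N$ is a $\mathbb Q$-node, then $G[N]\le H$.

*Proof.* In (6), the element $k$ must normalise $H$ by (A2). Hence $G[S]\le H$ for every $S$ as above. Also $H$ is closed, being a centraliser. For a $\mathbb Z$-node this gives $K_N\le H$.

For a $\mathbb Q$-node, take $S=\pi_N^{-1}(I)$ with $I$ a bounded open interval. If $r\in G[N]$ and $rI$ meets $I$, then $H\cap rHr^{-1}$ contains the nonabelian group $G[\pi_N^{-1}(I\cap rI)]$. So $r$ normalises $H$. Every bounded interval lies in such an $rI$. Thus $H$ contains all elements of $G[N]$ with support bounded in $N$. These are dense, so $G[N]\le H$.

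In either case, $H$ has a subgroup whose set of moved points has convex hull $N$. Therefore $C(H)$ preserves $N$, and so commutes with $h_N$. By (A1), $h_N\in H$. ∎

**Lemma 4.3.** Let $N$ be noncyclic, and let $Z_N$ be the centre of $G[L\setminus N]$. Then $H_N=G[N]\times Z_N$ is admissible.

*Proof.* The group $C(G[N])$ preserves $N$, so it equals $Z(G[N])\times G[L\setminus N]$. If $gN\ne N$, then $g$ does not centralise the subgroup $G[gN]$ of $G[L\setminus N]$. It follows that $C(C(G[N]))=H_N$. This gives (A1).

We have $Z_N\le A$. Otherwise an element of $Z_N$ would move some convex $S$ with $G[S]\ne1$ off itself. Such an $S$ misses $N$, contradicting centrality.

A conjugate of $H_N$ is $H_M$, where $M=N$ or $M\cap N=\varnothing$. In the second case $H_M$ and $H_N$ commute, since $A$ is abelian. This gives (A2).

The group $H_N$ is nonabelian. Suppose $H_N=H_1\times H_2$. One factor, say $H_1$, contains an element turning $N$. By normality and (6), $H_1$ contains the corresponding groups $G[S]$ and their $G[N]$-conjugates. So $H_2$ centralises $K_N$ in the $\mathbb Z$ case and $G[N]$ in the $\mathbb Q$ case. Thus $H_2$ lies in $Z(K_N)\times Z_N$ or $Z(G[N])\times Z_N$, and is abelian. ∎

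For convex $B$, let $D_B$ be the derived subgroup of $G[B]$.

**Lemma 4.4.** Let $H$ be admissible. Then $[H,H]=D_B$, where $B$ is a noncyclic node or the union of a strictly increasing sequence of nodes. The cyclic nodes moved by $H$ are exactly those contained in $B$.

*Proof.* Let $\mathcal M$ be the set of noncyclic nodes turned by elements of $H$. It is nonempty since $H\not\le A$. Fix $N\in\mathcal M$, and let $B$ be the union of the members of $\mathcal M$ containing $N$.

If $h\in H$ moves such a member $M$, it turns a node containing $M$ and $hM$. So $H$ preserves $B$. By Lemma 4.2, $C(H)$ also preserves $B$, so $h_B\in H$ for every $h\in H$. Hence
$$H=H_0\times H_1,\qquad H_0=H\cap G[B],\quad H_1=H\cap G[L\setminus B].$$
Lemma 4.2 shows that $H_0$ is nonabelian, so $H_1$ is abelian. The same lemma then shows that $H_1$ turns no noncyclic node. Thus $H_1\le A$.

If $B$ is a $\mathbb Q$-node in $\mathcal M$, then $H_0=G[B]$. If $B$ is a strictly increasing union of nodes $N_i\in\mathcal M$, then $G[N_i]\le K_{N_{i+1}}\le H$, and again $H_0=G[B]$ by density. If $B$ is a $\mathbb Z$-node in $\mathcal M$, then $K_B<H_0\le G[B]$, and $[H_0,H_0]=K_B$ by (2).

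In each case $[H,H]=D_B$, and $H_0$ moves every cyclic node in $B$. The group $A$ moves no cyclic node. ∎

*Proof of Theorem 4.1.* Let $\varphi:G\to G^*=\operatorname{Aut}(L^*)$ be an isomorphism. All equivariance below is with respect to $\varphi$.

**Step 1: noncyclic nodes.** Let $\mathcal B$ be the family of sets $B$ arising in Lemma 4.4. Each $B$ is the convex hull of the points moved by $D_B$. So $B\mapsto D_B$ is an equivariant order embedding, and $\varphi$ induces an equivariant order isomorphism $\mathcal B\to\mathcal B^*$. By Lemma 4.3, $\mathcal B$ contains all noncyclic nodes.

A member $B\in\mathcal B$ is a node if and only if some element of $G$ preserves $B$ but preserves no smaller member of $\mathcal B$. Indeed, for a node take an element moving every fibre. On the other hand, an element preserving a strictly increasing union of nodes preserves all sufficiently late terms.

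We obtain an equivariant isomorphism $N\mapsto N^*$ of the forests of noncyclic nodes, with $\varphi(D_N)=D_{N^*}$.

This map preserves labels. For a $\mathbb Z$-node, $D_N\cong G[N_0]^{\mathbb Z}$ is abelian or a product of two nonabelian groups. For a $\mathbb Q$-node, $D_N=G[N]$ is neither, by Lemma 4.3.

**Step 2: cyclic nodes.** Since $\varphi(A)=A^*$, Specker's theorem gives an equivariant isomorphism of permutation modules $\mathbb Z[\Lambda]\cong\mathbb Z[\Lambda^*]$. We show that this module determines the $G$-set $\Lambda$.

The set $\Lambda$ is linearly ordered, so the orbits of any subgroup $H\le G$ on it are infinite or singletons. Hence the fixed submodule $\mathbb Z[\Lambda]^H$ is free on the $H$-fixed points. Therefore
$$\mathbb Z[\Lambda]^H\Big/\sum_{H'\supsetneq H}\mathbb Z[\Lambda]^{H'}$$
is free on the points with stabiliser exactly $H$. The rank of its coinvariants under the normaliser of $H$ is the number of $G$-orbits isomorphic to $G/H$.

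There is thus an equivariant bijection $\Lambda\to\Lambda^*$. By the last assertion of Lemma 4.4, it respects inclusion in noncyclic nodes. We now have an equivariant isomorphism of the labelled forests of all nodes.

**Step 3: fibres of $\mathbb Q$-nodes.** Let $N$ be a $\mathbb Q$-node. We know that $\varphi(G[N])=G^*[N^*]$.

If $N$ has no proper subnode, then $K_N=1$. Otherwise the positions of proper subnodes are dense in $X_N$. In that case $K_N$ consists exactly of those $g\in G[N]$ such that, for every node $M\subsetneq N$, some proper subnode of $N$ contains $M\cup gM$. In both cases it follows that $\varphi(K_N)=K_{N^*}$.

By Rubin's theorem, the resulting isomorphism $\operatorname{Aut}(X_N)\to\operatorname{Aut}(X_{N^*})$ is induced by a homeomorphism $\tau_N$ of $\mathbb R$. The set $X_N$ is the union of the countable orbits, since the stabiliser of any other real number is closed but not open. Hence $\tau_N(X_N)=X_{N^*}$.

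A point $p\in X_N$ is the only fixed point of its stabiliser in $\operatorname{Aut}(X_N)$. So the maps $\tau_N$ together form a $G$-equivariant bijection on the fibres of $\mathbb Q$-nodes. If a node $M$ lies in $N_p$, its stabiliser in $G[N]$ maps onto the stabiliser of $p$. Thus $M^*$ lies in the fibre over $\tau_N(p)$.

**Step 4: limits.** Let $\mathcal C$ be a nonempty, upward closed, nested family of nodes with no least member. We claim that $\bigcap\mathcal C\ne\varnothing$ exactly when the $G$-orbit of $\mathcal C$ is countable.

If $x\in\bigcap\mathcal C$, the stabiliser of $\mathcal C$ contains that of $x$. If the intersection is empty, every finite $F$ misses some $N\in\mathcal C$, and $G[N]\le G_{(F)}$ moves the smaller members of $\mathcal C$. The stabiliser of $\mathcal C$ is then closed but not open, so it has uncountable index. This proves the claim.

Tips are exactly the fibres of $\mathbb Q$-nodes and the nonempty intersections $\bigcap\mathcal C$ that contain no node. So our map extends to an equivariant isomorphism of labelled forests $\mathcal T(L)\to\mathcal T(L^*)$.

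Agreement on a flexible path is determined by ancestors and by equality of positions at $\mathbb Q$-nodes. Both are preserved. Passing to orbits gives $T(L)\cong T(L^*)$. ∎

## 5. Automatic continuity and the small index property

We refer to the conditions of Theorem B as (B1)–(B4).

The group $G_{(F)}$, for finite $F$, is the product of the automorphism groups of the finitely many intervals complementary to $F$. By (4), failure of (B4) gives failure of (B3). If (B4) holds, every continuous homomorphism from $G_{(F)}$ to $\mathbb Z^{\mathbb N}$ has countable image. The same then holds for every open subgroup. So (B3) and (B4) are equivalent.

The group $\mathbb Z^{\mathbb N}$ has a dense subgroup of index two: reduce modulo 2 and take the kernel of a nonprincipal ultrafilter limit. So if (B3) fails, $G$ has a nonopen subgroup of countable index, and its action on the cosets is discontinuous. Thus each of (B1) and (B2) implies (B3).

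Call a subset $W$ of a group *large* if it is symmetric and countably many left translates cover the group, or if it is a subgroup of index less than $2^{\aleph_0}$. It remains to prove the following.

**Proposition 5.1.** If (B3) holds and $W\subseteq G$ is large, then $W^{88}$ is a neighbourhood of the identity.

This gives (B2) at once. It gives (B1) as in [RS], because the preimage of a symmetric identity neighbourhood under a homomorphism to a separable group is large.

### Tools

Large sets have the following standard properties.

- **(L1)** $W^2\cap H$ is large in every subgroup $H$. Large subsets of Polish groups are nonmeagre (for subgroups, see [HHLS, §4]).
- **(L2)** Any family of $2^{\aleph_0}$ group elements has two members $h,h'$ with $h^{-1}h'\in W^2$.
- **(L3)** If $H=\prod_{n\in\mathbb N}H_n$ is a subgroup, then $W^2\cap H$ projects onto some $H_n$.

For (L3), suppose first that $G=\bigcup_ng_nW$. Some $g_nW\cap H$ projects onto $H_n$, since otherwise a choice of omitted coordinates gives an element in no $g_nW$. Now take quotients of its elements. If $W$ is a subgroup, failure of (L3) would put $W\cap H$ inside a product of proper subgroups, which has index at least $2^{\aleph_0}$.

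We also use three results about a continuous action of a Polish group $H$ on a Polish space $Y$.

- **Rosendal's criterion [BMT, Proposition 3.2].** Suppose the action is topologically transitive. Suppose that for each identity neighbourhood $V$, every nonempty open set contains a nonempty open $O$ such that $VO_1\cap O_2\ne\varnothing$ for all nonempty open $O_1,O_2\subseteq O$. Then there is a comeagre orbit.
- **Effros's theorem.** If $Hy$ is nonmeagre, the orbit map $H\to Hy$ is open.
- **The Kechris–Rosendal lemma [KR, §6].** Suppose every diagonal action on $Y^n$ has a comeagre orbit. Let $Y_0\subseteq Y$ be nonmeagre, and let $Y_1$ be nonmeagre in every nonempty open set. Then there are $h_a\in H$, for $a\in2^{\mathbb N}$, such that $h_aY_0\cap h_bY_1\ne\varnothing$ whenever $a<b$ lexicographically.

### A reduction

Assume (B3). The stabiliser of a fibre of a $\mathbb Z$-node $N$ is open and maps onto $K_N\cong G[N_0]^{\mathbb Z}$. Hence
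$$\text{no fibre of a }\mathbb Z\text{-node has a }\mathbb Z\text{-component.}\tag{7}$$

By (L1), $W^2$ is dense in some $G_{(F)}$ with $F$ finite. Give the points of $F$ new distinct colours. The resulting chain has finitely many $\mathbb Z$-components. Refine the colouring again so that their different fibres have disjoint sets of colours.

The automorphism group $G_0$ of this last chain is open in $G_{(F)}$, so it satisfies (B3). By (4) and (7), this chain has no $\mathbb Z$-component. Replace $G$ by $G_0$ and $W$ by $W^2\cap G_0$.

**From now on, (B3) holds, $z(L)=0$, and $W$ is large and dense.** We prove $G=W^{44}$.

### Bounded elements

Call a chain *elastic* if it is its own only component and is not a $\mathbb Z$-node. An *elastic subgroup* of $G$ is a product $E=\prod_iG[B_i]$ over disjoint convex elastic sets. In particular, $G$ is elastic.

A set is *$E$-bounded* if it lies in a finite union of intervals $[a,b]$, each with both endpoints in one $B_i$. Each $B_i$, as a chain in its own right, is a $\mathbb Q$-node or a strictly increasing union of nodes. So the elements with $E$-bounded support are dense in $E$. Such elements can also move any of these intervals $[a,b]$ entirely to the right of itself.

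It follows that if $O_1,O_2\subseteq E$ are nonempty and relatively open, and $S$ is $E$-bounded, then some $h\in E$ satisfies
$$hO_1h^{-1}\cap O_2\ne\varnothing,\qquad hS\cap S=\varnothing.\tag{8}$$
To see this, choose $f_i\in O_i$ with bounded support. Enlarge $S$ to contain their supports, and so that every element of $E$ agreeing with $f_i$ on $S$ lies in $O_i$. Choose $h$ moving $S$ off itself. Then $hf_1h^{-1}f_2$ lies in the intersection.

**Lemma 5.2.** Every element with $G$-bounded support lies in $W^{10}$.

*Proof.* A *box* is a finite union of closed intervals in distinct components. Given a box $S$, use (2) to choose a box $S_1\supseteq S$ such that each element of $G[S]$ is a commutator in $G[S_1]$. Choose a box $S_2$ containing infinitely many disjoint translates of $S_1$.

Apply (L3) to infinitely many disjoint translates of $S_2$. For one of them, $S_2'$, every element of $G[S_2']$ agrees on $S_2'$ with an element of $W^2$. Apply (L3) again to translates of $S_1$ inside $S_2'$. For one of them, $S_1'$, every element of $G[S_1']$ agrees on $S_1'$ with an element of $W^2\cap G[S_2']$.

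Given $f_1,f_2\in G[S_1']$, choose $w_1$ for $f_1$ by the first property and $w_2$ for $f_2$ by the second. Then $[f_1,f_2]=[w_1,w_2]\in W^8$. So $G[gS]\subseteq W^8$ for some $g$. By density, $gS=wS$ for some $w\in W$. Hence $G[S]\subseteq W^{10}$. ∎

### Generic elements

Call $g\in G$ *tame* if, for every $\mathbb Q$-node $N$ that it preserves, its action on $\mathbb R$ has these two properties:

- every orbital is bounded and has both endpoints outside $X_N$;
- between any two orbitals there is a fixed point in $X_N$.

Tame elements are comeagre. Since the stabiliser of $N$ maps openly onto $\operatorname{Aut}(X_N)$, it suffices to check this for a shuffle $X$. If $\theta\in\operatorname{Aut}(X)$ fixes $r\in\mathbb R\cup\{\pm\infty\}$, any finite restriction of $\theta$ can be extended by a fixed point in $X$ arbitrarily near $r$, on either available side. Consequently the following sets are nowhere dense:

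- for $p\in X$ and $r\in X\cup\{\pm\infty\}$, the set of $\theta$ whose orbital through $p$ has endpoint $r$;
- for $p<q$ in $X$, the set of $\theta$ fixing a real number but no point of $X$ in $[p,q]$.

This proves the assertion.

Let $U$ be an orbital of a tame $g$. If $U$ is a $\mathbb Z$-node, its *collar* is $U$ itself. Otherwise $U=\pi_N^{-1}(I)$, and a *collar* is a set $\pi_N^{-1}((p,q))$, where $p<I<q$ are fixed points in $X_N$. Every automorphism sufficiently close to $g$ preserves a given collar.

By tameness, $p$ and $q$ can be taken arbitrarily close to $I$, and the closure of $I$ contains no fixed point of $X_N$. So a sufficiently thin collar misses any given fixed point, other orbital, or $g$-invariant node disjoint from $U$. Likewise, finitely many distinct orbitals have disjoint collars.

Fix a tame $g$ and a finite set $F$. Let $S$ be the union of $F$ and the orbitals meeting $F$. Call the finitely many maximal convex subsets of $L\setminus S$ the *gaps*.

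**Lemma 5.3.** The gaps have only finitely many $\mathbb Z$-components.

*Proof.* By (3), these components are disjoint $\mathbb Z$-nodes of $L$ missing $F$. Each is preserved by $G_{(S)}$. We show that each is preserved by $G_{(F)}$. If there were infinitely many, their translation numbers would then map $G_{(F)}$ onto $\mathbb Z^{\mathbb N}$, contrary to (B3).

Suppose $k\in G_{(F)}$ moves one of them, $N$. Then $k$ turns a node $M$ and moves the fibre $M_p$ containing $N$. Any orbital meeting $M$ contains it or is contained in it. Since $N$ misses $S$, each orbital in $S$ that meets $M$ is contained in $M$.

If $M\cap F=\varnothing$, then $M$ misses $S$. So $G[M]\le G_{(S)}$ moves $N$, a contradiction.

Otherwise $k$ fixes a fibre of $M$, so $M$ is a $\mathbb Q$-node. The set $\pi_M(S\cap M)$ is a finite union of points fixed by $k$ and intervals with endpoints outside $X_M$. None of these contains $p$, so a neighbourhood of $p$ misses them all. An element of $G[M]$ supported over this neighbourhood moves $N$ and fixes $S$, again a contradiction. ∎

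Let $\mathcal U=\mathcal U(g,F)$ consist of the orbitals meeting $F$ and the $\mathbb Z$-components of gaps that $g$ turns. This is a finite set of orbitals of $g$, and it is empty when $F$ is empty. Let $\mathcal V$ be the set of remaining $\mathbb Z$-components of gaps. Put
$$E=\{f\in G:f\text{ fixes }F\cup\textstyle\bigcup\mathcal U\text{ pointwise and turns no member of }\mathcal V\}.$$
This is the product of the groups of the elastic components of the gaps and the groups $K_N$ for $N\in\mathcal V$. By (7), it is an elastic subgroup.

We have $g\in g_1E$, where $g_1=\prod_{U\in\mathcal U}g_U$ commutes with $E$. So (8) also applies to relatively open subsets of the coset $gE$.

**Lemma 5.4.** $G$ has a comeagre conjugacy class.

*Proof.* With $g$ and $F$ as above, we claim that every tame $f$ sufficiently close to $g$ is $G_{(F)}$-conjugate to an element of $gE$.

Choose disjoint collars of the members $U\in\mathcal U$, missing $F\setminus U$ and all members of $\mathcal V$. Choose $x_U\in U$, and let $J_U$ be the half-open interval between $x_U$ and $gx_U$. It is a fundamental domain for $g$ on $U$. Require that $f$ preserve the collars and agree with $g$ on:

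- the set $F$ and the points $x_U$;
- a point of each member of $\mathcal V$;
- the finite orbit segments joining the points of $F\cap U$ to $J_U$.

These requirements hold on a neighbourhood $O$ of $g$.

For tame $f\in O$, let $U'$ be its orbital through $x_U$. The map
$$f^nw\mapsto g^nw\qquad(w\in J_U,\ n\in\mathbb Z)$$
is an isomorphism $U'\to U$ that conjugates $f$ to $g$ and fixes $F\cap U$.

It extends to an automorphism of the collar. For a $\mathbb Z$-node, $U'=U$ is the collar. Otherwise both orbitals have endpoints outside $X_N$, so the remaining parts of the collar on either side are preimages of nonempty open intervals. These are isomorphic.

Patching gives $k\in G_{(F)}$ with $kfk^{-1}\in gE$, proving the claim.

Now let $O_1,O_2\subseteq O$ be nonempty and open. Each has a $G_{(F)}$-conjugate meeting $gE$. Since $E\le G_{(F)}$, (8) shows that some $G_{(F)}$-conjugate of $O_1$ meets $O_2$. Tame elements are dense, and (8) for $G$ gives topological transitivity. Rosendal's criterion applies. ∎

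Fix $g$ in the comeagre class. It is tame, since tameness is comeagre and invariant under conjugation.

**Lemma 5.5.** For finite $F$, every orbital $U\notin\mathcal U(g,F)$ of $g$ is $E$-bounded and is moved by $C(g)\cap G_{(F)}$.

*Proof.* We first find an $E$-bounded collar $\widetilde U$.

If $U$ is a $\mathbb Z$-node, it lies in one of the elastic sets defining $E$. By (3) it is a $\mathbb Z$-node there, so it lies in a strictly larger node of that set and is bounded.

Otherwise take a collar $\widehat U$ missing $F\cup\bigcup\mathcal U$. The group $G[\widehat U]$ preserves each member of $\mathcal V$, and turns none because it is perfect. So $G[\widehat U]\le E$. As $\widehat U$ is an orbital of an element of this group, it lies in one of the elastic sets. A collar strictly thinner on both sides is $E$-bounded.

Choose $x\in U$ and put $V=G_{(F\cup\{x\})}$. By Effros's theorem, $g$ has an open neighbourhood $O$ in which all conjugates of $g$ are $V$-conjugates of $g$. Shrink $O$ so that its elements preserve $\widetilde U$.

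By (8), there is $h\in E$ with $hx\notin\widetilde U$ and $O\cap hOh^{-1}\ne\varnothing$. Choose a conjugate $f$ of $g$ in this open set. Write
$$f=vgv^{-1},\qquad h^{-1}fh=v'gv'^{-1},\qquad v,v'\in V.$$
Then $c=v^{-1}hv'$ commutes with $g$ and fixes $F$. The set $vU$ is the $f$-orbital through $x$, so it lies in $\widetilde U$. Hence $cx=v^{-1}hx\notin U$. ∎

### Proof of Proposition 5.1

Let $\mathcal I$ be the set of orbitals of $g$, and consider the Polish group
$$Y=\Big\{\prod_{U\in\mathcal I}g_U^{\,n_U}:n_U\in\mathbb Z\Big\}\cong\mathbb Z^{\mathcal I}.$$
The group $H=C(g)$ acts on $Y$ by conjugation, permuting coordinates. It preserves the linear order on $\mathcal I$. So by Lemma 5.5, all $H$-orbits on $\mathcal I$ are infinite. Also, for finite $F$, the group $H_{(F)}$ has finitely many fixed points in $\mathcal I$, and its other orbits are infinite.

We claim that $H$ has a comeagre orbit on each $Y^n=(\mathbb Z^n)^{\mathcal I}$. We use Neumann's lemma: in an action with only infinite orbits, any finite set can be moved off any other finite set. This gives topological transitivity at once.

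For Rosendal's criterion, take a subgroup $H_{(F)}$ and a basic open set prescribing finitely many coordinates. Enlarge $F$ to meet the corresponding orbitals. Shrink the open set by prescribing all the finitely many coordinates fixed by $H_{(F)}$. Given two basic open subsets of it, Neumann's lemma gives an element of $H_{(F)}$ moving the additional prescribed coordinates of the first off those of the second. The translated first set then meets the second. This proves the claim.

Put $Y_0=W^2\cap Y$ and $Y_1=Y\setminus W^6$. By (L1), $Y_0$ is nonmeagre in $Y$. Suppose $Y_1$ were nonmeagre in every nonempty open set. The Kechris–Rosendal lemma and (L2) would give $h\in W^2$ with $hY_0h^{-1}\cap Y_1\ne\varnothing$. This is impossible, since $hY_0h^{-1}\subseteq W^6$.

So $W^6\cap Y$ is comeagre in some nonempty open subset of $Y$. By Pettis's theorem, $W^{12}$ contains an identity neighbourhood of $Y$. Hence, for some finite $\mathcal I_0\subseteq\mathcal I$,
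$$\prod_{U\notin\mathcal I_0}g_U\in W^{12}.$$
The remaining factor $\prod_{U\in\mathcal I_0}g_U$ has $G$-bounded support, by Lemma 5.5 with $F=\varnothing$. By Lemma 5.2 it lies in $W^{10}$. Thus $g\in W^{22}$.

This holds for every $g$ in the comeagre class, and every element of $G$ is a product of two members of that class. Therefore $G=W^{44}$. Undoing the reduction doubles the exponent. This proves Proposition 5.1 and Theorem B. ∎
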